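\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Integrality Gaps of Matchoids with Small Codegrees:\\ A Nibble Theorem for Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $p$-matchoid imposes matroid constraints on overlapping subsets of a ground
set, at most $p$ of them on each element. Cong and Zhao bounded the integrality
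gap of its natural LP by $p-1+1/p$, the value attained by projective planes.
We show that the gap disappears when codegrees are small. If a fractional
solution puts mass at most $\delta$ on the intersection of any two local ground
sets, then it can be rounded with relative loss $O(\delta^{1/(p+2)})$, for all
matroids, ranks and weights. This extends the Frankl--R\"odl--Pippenger theorem
from rank-one constraints to arbitrary matroids. More generally, if at every
element each constraint has large codegree with at most $t-1$ others, then the
gap is at most $t+o(1)$, however large the fixed number $p$ is. We also extend
the coloring theorems of Pippenger--Spencer and Kahn to matchoids, at the cost
of polylogarithmic factors in the hypotheses.
\end{abstract}

\section{Introduction}

A \emph{$p$-matchoid} $\cL$ is a finite family of matroids $M_j$ on local ground
sets $E_j$, such that each element of $E=\bigcup_jE_j$ lies in at most $p$ of
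the $E_j$. A set $I\subseteq E$ is \emph{feasible} if each $I\cap E_j$ is
independent in $M_j$. The model covers both the intersection of $p$ matroids
and matching in hypergraphs of rank $p$; in the latter, every local matroid has
rank one. The natural LP for finding a heaviest feasible set replaces the
convex hull $Q_\cL$ of the feasible sets by
\[
 P_\cL:=\{x\in\mathbb R^E: x|_{E_j}\in P(M_j)\text{ for every }j\},
\]
where $P(M)$ is the independent set polytope of $M$.

For hypergraphs, two theorems describe how much this relaxation loses.
F\"uredi, Kahn, and Seymour \cite{fks} showed that the gap is at most
$p-1+1/p$. The Frankl--R\"odl--Pippenger theorem, in the LP form due to Kahn
\cite{kahnlp}, shows that it tends to $1$ when every two vertices share little
fractional mass. The second theorem is the general form of the R\"odl nibble,
and it underlies much of the modern theory of packings, colorings and designs.
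Cong and Zhao \cite{cz} recently carried the first theorem over to all
matchoids, proving the upper bound that Lee, Sviridenko, and Vondr\'ak
\cite{lsv} had conjectured for them. We carry over the second.

\begin{theorem}\label{thm:mass}
Let $\cL$ be a $p$-matchoid, let $0<\eps<1$, and let $x\in P_\cL$. If
\[
 x(E_i\cap E_j)\le p^{-9}(\eps/4)^{p+2}\qquad\text{for all }i\ne j,
\]
then $(1-\eps)x\in Q_\cL$.
\end{theorem}

Thus some feasible set has weight at least $(1-\eps)\,w\cdot x$, for every
weight vector $w\ge0$. Nothing is assumed about the ranks, the circuits, or the
size of $E$. For an intersection of $k$ matroids, one may take their connected
components as the local matroids.

Matroids of large rank often share much more than a small amount of mass. In
Rota's basis conjecture, for instance, each constraint ``use at most one
element of this basis'' lies entirely inside the main matroid. Our general
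theorem therefore uses a weaker notion of overlap. A \emph{representation} of
$x\in P_\cL$ is a family $\mu=(\mu_j)$, where $\mu_j$ is a distribution on the
independent sets of $M_j$ with marginals $x|_{E_j}$. For $i\ne j$, put
\[
 a_\mu(i,j):=\Pr_{A\sim\mu_i}[A\cap E_j\ne\varnothing].
\]
The \emph{codegree} of $\{i,j\}$ is $\min\{a_\mu(i,j),a_\mu(j,i)\}$. It never
exceeds $x(E_i\cap E_j)$, and the two agree for rank-one matroids. We say that
$\mu$ has \emph{$\delta$-frequency at most $t$} if, whenever $e\in E_j$, at most
$t-1$ other indices $i$ have $e\in E_i$ and codegree greater than $\delta$
with $j$.

\begin{theorem}\label{thm:main}
For all $p\ge1$ and $0<\eps<1$ there is
$\delta(p,\eps)=\exp(-O(p^3\eps^{-1}\log(2/\eps)))$ with the following
property. Let $\cL$ be a $p$-matchoid and let $1\le t\le p$. If $x\in P_\cL$
has a representation of $\delta(p,\eps)$-frequency at most $t$, then
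\[
 \frac{1-\eps}{t}\,x\in Q_\cL.
\]
In particular, $(1-\eps)x\in Q_\cL$ if all codegrees are at most
$\delta(p,\eps)$.
\end{theorem}

So only the constraints that overlap substantially contribute to the gap.
Projective planes show that $t$ cannot be replaced by less than $t-1+1/t$ when
$t-1$ is a prime power. We also show that the most obvious further weakening of
the codegree condition leaves the worst-case gap unchanged
(Proposition~\ref{prop:weak}).

The theorem has an integral counterpart. A \emph{coloring} of a matchoid is a
partition of $E$ into feasible sets. In a \emph{list coloring}, each element
must take its color from a prescribed list.

\begin{theorem}\label{thm:color}
For all $p\ge2$ and $0<\eps<1$ there is $C$ with the following property. Let
$\cL$ be a $p$-matchoid on $n\ge2$ elements, and let $\Delta\ge C\ln^3n$.
Suppose that each $E_j$ is partitioned into $\Delta$ possibly empty independent
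sets of $M_j$. Suppose also that, for $i\ne j$, the set $E_i\cap E_j$ meets at
most $\Delta/(C\ln^2n)$ classes in at least one of the partitions of $E_i$ and
$E_j$. Then $\cL$ can be colored from any lists of size at least
$(1+\eps)\Delta$.
\end{theorem}

The least $\Delta$ for which such partitions exist is a lower bound on the
number of colors, so the factor $1+\eps$ is asymptotically optimal.

\paragraph*{Previous results.}
Table~\ref{tab:previous} collects the bounds on the natural LP. For two
matroids it is integral, by Edmonds \cite{edmonds70}. For three, Linhares,
Olver, Swamy, and Zenklusen \cite{losz} determined the gap to be $2$. These
results, like the bound of Cong and Zhao, concern the worst instance. The same
holds for the ratio $(1/4+o(1))p$ that Hajiaghayi and Mittal \cite{hm} obtain
against the integral optimum.

\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}lll@{}}
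\toprule
\textbf{Local matroids}&\textbf{Condition}&\textbf{LP integrality gap}\\
\midrule
Rank one & none & $\le p-1+1/p$ \cite{fks}\\
Rank one & small codegrees & $1+o(1)$ \cite{fr,ps,kahnlp}\\
\addlinespace
Arbitrary & two matroids in total & $1$ \cite{edmonds70}\\
Arbitrary & none & $\le p-1+1/p$ \cite{cz}\\
Arbitrary & small codegrees & $1+o(1)$ \textbf{(this work)}\\
Arbitrary & $\delta$-frequency at most $t$ & $\le t+o(1)$ \textbf{(this work)}\\
\bottomrule
\end{tabular}
\caption{Bounds for $p$-matchoids. Codegree conditions refer to the fractional
solution being rounded, and $o(1)$ is for fixed $p$ and $\delta\to0$.}
\label{tab:previous}
\end{table}

The nibble originates with R\"odl \cite{rodl} and was developed by Frankl and
R\"odl \cite{fr} and by Pippenger (see \cite{ps}). Gould and Kelly \cite{gk}
give recent quantitative bounds. Delcourt and Postle \cite{dp} and Glock, Joos,
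Kim, K\"uhn, and Lichev \cite{gjkkl} allow additional forbidden sets of edges,
subject to bounds on their sizes and degrees. The circuits of a general matroid
obey no such bounds. For hypergraphs whose edges share at most $t$ vertices,
Alon and Kim \cite{ak} conjectured a coloring bound with the constant
$t-1+1/t$, and a proof has been announced by Qiao, Lu, and Song \cite{qls}.

For rank-one matroids, Theorem~\ref{thm:color} follows from the theorem of Kahn
\cite{kahnlist}, which extends Pippenger and Spencer \cite{ps} and needs no
logarithms. For $k$ arbitrary matroids, Aharoni, Berger, Guo, and Kotlar
\cite{abgk} proved the list-coloring bound $(2k-1)\Delta$. Bounds of the form
$(1+o(1))\Delta$ were obtained for two matroids, by Montgomery and Sauermann
\cite{ms} in the setting of Rota's basis conjecture, and by Arndt, Moseley,
Pruhs, Swamy, and Zlatin \cite{ampsz} when $\Delta$ is large enough in terms
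of $n$. The covering theorem of \cite{ms} and Pokrovskiy's asymptotic form of
Rota's conjecture \cite{pokrovskiy} both follow from our results
(Section~\ref{sec:examples}).

From the nibble we borrow the use of short rounds and of artificial deletions
that equalize survival probabilities. From the random-order contention
resolution scheme of Adamczyk and W{\l}odarczyk \cite{aw} we borrow the idea of
keeping a random independent set in each matroid and updating it by exchanges.
That scheme loses a factor $p+1$. The new ingredients are an exchange lemma
that refills the places vacated on account of other matroids, and a fixed-point
argument that makes all the refills compatible. Because of the fixed point, our
results are existence statements and do not give a polynomial-time algorithm.

\paragraph*{Organization.}
Notation and standard tools are in Section~\ref{sec:prelim}. We prove
Theorems~\ref{thm:mass} and~\ref{thm:main} in Section~\ref{sec:gap}, and
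Theorem~\ref{thm:color} in Section~\ref{sec:color}.
Section~\ref{sec:examples} contains applications to arrays of bases and the
lower-bound examples.

\section{Preliminaries}\label{sec:prelim}

We write $x(S):=\sum_{e\in S}x_e$, $z^+:=\max\{z,0\}$, $n:=|E|$, and
$J(e):=\{j:e\in E_j\}$. The rank function and closure of a matroid are $r$ and
$\cl$, and $P(M)=\{x\ge0:x(S)\le r(S)\text{ for all }S\}$ \cite{edmonds70}.

Contraction does not change the ground set: $M/G$ has rank function
$X\mapsto r(X\cup G)-r(G)$, so the elements of $G$ become loops. We abbreviate
$M_j/(I\cap E_j)$ to $M_j/I$, and these matroids form the matchoid $\cL/I$. If
$I$ is feasible in $\cL$ and $I'$ is feasible in $\cL/I$, then they are disjoint
and $I\cup I'$ is feasible in $\cL$.

The marginals of a random set can be lowered to any smaller nonnegative values
by deleting elements independently. We call this \emph{thinning}. It shows that
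$x\ge0$ lies in $Q_\cL$ as soon as some random feasible set contains each $e$
with probability at least $x_e$. The following inequality is standard.

\begin{lemma}\label{lem:sample}
Let $\varphi$ be a nondecreasing function on the subsets of $X$ with
$\varphi(\varnothing)=0$, and let $S$ be a random subset of $X$.
\begin{enumerate}
\item[(a)] If $\varphi$ is submodular and $\Pr[e\in S]\ge\beta$ for all $e$,
then $\Ex\varphi(S)\ge\beta\varphi(X)$.
\item[(b)] If $\varphi$ is supermodular and $\Pr[e\in S]\le\beta$ for all $e$,
then $\Ex\varphi(S)\le\beta\varphi(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order $X$, and let $c_e\ge0$ be the increase of $\varphi$ when $e$ is added to
the set of its predecessors. Then $c(X)=\varphi(X)$. We have
$\varphi(S)\ge c(S)$ in case (a) and $\varphi(S)\le c(S)$ in case (b). Take
expectations.
\end{proof}

Besides the Chernoff bounds, we use three classical theorems.
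\begin{itemize}
\item A set $X$ is a union of $k$ independent sets if and only if
$|S|\le k\,r(S)$ for all $S\subseteq X$ \cite{edmonds65}.
\item The unions of $k$ independent sets of a matroid are the independent sets
of another matroid, its \emph{$k$-fold union} \cite{schrijver}.
\item If $\cK\subseteq\mathbb R^d$ is nonempty, compact and convex, and $\Phi$
is a correspondence from $\cK$ to itself with nonempty convex values and closed
graph, then $\kappa\in\Phi(\kappa)$ for some $\kappa$ \cite{kakutani}.
\end{itemize}

\section{The Integrality-Gap Bound}\label{sec:gap}

Both gap theorems follow by iterating one round of rounding. A round selects
about a $\gamma$-fraction of the fractional solution and leaves about a
$(1-t\gamma)$-fraction feasible in the contraction.

\begin{proposition}\label{prop:round}
Let $0<\gamma<1$ and $1\le t\le p$. Let $\mu$ be a representation of
$x\in P_\cL$ with $\gamma^3$-frequency at most $t$. There is a random triple
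$(I,x',\mu')$, in which $I$ is feasible and $\mu'$ is a representation of
$x'\in P_{\cL/I}$, such that
\begin{enumerate}
\item[(i)] $\Pr[e\in I]\ge\gamma(1-p\gamma)x_e$ for every $e$;
\item[(ii)] $\Ex x'_e\ge(1-t\gamma-2p^3\gamma^2)x_e$ for every $e$;
\item[(iii)] always $x'\le(1+(p-t)\gamma)x$, and
$a_{\mu'}(i,j)\le2a_\mu(i,j)$ for all $i\ne j$.
\end{enumerate}
\end{proposition}

Here is the idea for $t=1$. Select elements at rate $x$. Each local matroid
must discard mass at rate $1$ to make room for them, so an element loses mass
at total rate $p$. From the viewpoint of $M_j$, however, only rate $1$ was
necessary. The remaining losses open vacancies, which $M_j$ can refill at rate
$p-1$. A refill is useful only if all the matroids containing an element give
it the same new mass. When codegrees are small, one selection causes only a
small part of the refill. The new mass is then concentrated around its mean,
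and this mean is the same in every matroid.

\subsection{Exchange with Refilling}

We begin with a single matroid $M$ and disjoint independent sets $B$ and $D$.
Consider a finite probability space, in which outcomes of probability zero are
allowed. Each outcome $\omega$ specifies a set $N\subseteq B$ to be deleted and
a set $G$ of at most one element to be contracted. One outcome $\omega_0$, with
$N=G=\varnothing$, is designated as \emph{idle}.

A \emph{reply} to $\omega$ is a pair $(K,Z)$ with $K\subseteq B\setminus N$,
$|K|\le1$ and $Z\subseteq D$, such that
\[
 \bigl(B\setminus(N\cup K)\bigr)\cup Z\quad\text{is independent in }M/G.
\]
If $\omega\ne\omega_0$, we require in addition that $K=\varnothing$ when
$G=\varnothing$, and that $Z=\varnothing$ when $N=\varnothing$. Every outcome
has a reply with $Z=\varnothing$. A \emph{rule} gives a distribution on the
replies to each outcome.

\begin{lemma}\label{lem:exchange}
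Let $h,\beta\ge0$. Suppose that $\Ex\one_G\in hP(M)$, that
$\Pr[f\in N]\ge\beta$ for all $f\in B$, and that $\Pr[\omega_0]\ge\beta|D|$.
Then some rule satisfies
\begin{equation}\label{eq:rule}
 \Pr[f\in K]\le h\quad(f\in B),\qquad \Pr[s\in Z]=\beta\quad(s\in D).
\end{equation}
\end{lemma}

\begin{proof}
Since $Z$ can be thinned, it is enough to achieve $\Pr[s\in Z]\ge\beta$. The
vectors of marginals of $(K,Z)$ attained by rules form a polytope. By the
separation theorem, it suffices to find, for each
$u\in\mathbb R_{\ge0}^{B\cup D}$, a rule with
\begin{equation}\label{eq:dual}
 \Ex[u(Z)-u(K)]\ge\beta u(D)-hu(B).
\end{equation}

For $s\in D\cap\cl(B)$, let $m(s)$ be the least weight $u(f)$ of an element
$f\in B$ in the fundamental circuit of $s$. Such an $f$ exists because $s$ is
not a loop. For $s\in D\setminus\cl(B)$, let $m(s):=0$. Define $v:=u$ on $B$
and $v(s):=\min\{u(s),m(s)\}$ on $D$. For $\theta>0$, let $B_\theta$ and
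$D_\theta$ consist of the elements of $B$ and $D$ with $v\ge\theta$. By
construction,
\begin{equation}\label{eq:levels}
 D_\theta\subseteq\cl(B_\theta).
\end{equation}

\emph{The idle outcome.} If $u=v$, reply with $(\varnothing,\varnothing)$.
Otherwise insert an element $s\in D$ that maximizes $u(s)-v(s)$. If
$s\in\cl(B)$, also remove an element of $B$ of weight $m(s)$ from its
fundamental circuit. The gain is $u(s)-v(s)$. As $\Pr[\omega_0]\ge\beta|D|$,
the idle outcome contributes at least $\beta(u(D)-v(D))$ to the left side of
\eqref{eq:dual}.

\emph{The other outcomes.} Order $(B\setminus N)\cup\{s\in D:v(s)>0\}$ by
nonincreasing $v$, breaking ties in favor of $B$. First run the greedy
algorithm in $M$. By \eqref{eq:levels}, everything that precedes an element
$f\in B\setminus N$ lies in $\cl(B\setminus\{f\})$. Hence all of
$B\setminus N$ is selected. If $N=\varnothing$, then \eqref{eq:levels} also
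shows that no element of $D$ is selected.

The greedy algorithm in $M/G$, with the same order, selects a subset of this
set and omits at most $|G|$ of its elements. Its output therefore defines a
reply $(K,Z)$. The output contains a basis of every initial segment, so
\[
 v(Z)-v(K)=\int_0^\infty\Bigl(r_{M/G}\bigl((B_\theta\setminus N)\cup D_\theta\bigr)
 -|B_\theta\setminus N|\Bigr)\,d\theta.
\]
For $X\subseteq B_\theta$, put
$\varphi_\theta(X):=r((B_\theta\setminus X)\cup D_\theta)-|B_\theta\setminus X|$.
Contracting $G$ lowers the rank of a subset of $\cl(B_\theta)$ by at most one,
and only if $G$ meets $\cl(B_\theta)$. The integrand is thus at least
\[
 \varphi_\theta(N\cap B_\theta)-|G\cap\cl(B_\theta)|.
\]
The function $\varphi_\theta$ is nondecreasing and submodular, with
$\varphi_\theta(\varnothing)=0$ and $\varphi_\theta(B_\theta)=|D_\theta|$. In
particular, the last display vanishes at $\omega_0$. By
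Lemma~\ref{lem:sample}(a) and $\Ex\one_G\in hP(M)$, its expectation is at least
$\beta|D_\theta|-h|B_\theta|$. Integrating over $\theta$ and using
$u(Z)\ge v(Z)$, we see that the non-idle outcomes contribute at least
$\beta v(D)-hu(B)$. The two contributions add up to \eqref{eq:dual}.
\end{proof}

\subsection{Picks and Reserves}

We now construct the round of Proposition~\ref{prop:round}. Write
$\delta:=\gamma^3$, $\lambda:=p-t$ and $a:=a_\mu$. Call a pair of distinct
indices \emph{light} if its codegree is at most $\delta$, and \emph{heavy}
otherwise. The round has $R$ steps, where $R$ is so large that
\begin{equation}\label{eq:h}
 h:=\gamma/R\le\min\{\delta/2,\ 1/(8pn)\}.
\end{equation}

Step $\tau$ makes a \emph{pick} $g_\tau\in E\cup\{\bot\}$, where $\bot$ means
that nothing is picked. Let $I_\tau$ be the set of elements picked in the first
$\tau$ steps, and let $\cG_\tau$ be the $\sigma$-field of these picks. Each
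index $j$ keeps a \emph{reserve} $D_j(\tau)$, which is independent in
$M_j/I_\tau$. Initially $D_j(0)\sim\mu_j$. Define
\[
 q_e(\tau):=\min_{j\in J(e)}\Pr[e\in D_j(\tau)\mid\cG_\tau].
\]
Then $q(\tau)\in P_{\cL/I_\tau}$. Using fresh randomness, let $g_{\tau+1}=e$
with probability $hq_e(\tau)$, and let $g_{\tau+1}=\bot$ with the remaining
probability. A picked element is not a loop of any $M_j/I_\tau$. Hence it has
not been picked before, and $I_{\tau+1}$ is feasible.

To update the reserve, apply Lemma~\ref{lem:exchange} in $M_j/I_\tau$ with
$B=D_j(\tau)$, $G=\{g_{\tau+1}\}\cap E_j$, $D=N=\varnothing$ and $\beta=0$, and
remove $K$. Reserves only shrink, and each element is lost with probability at
most $h$ per step. Therefore
\begin{equation}\label{eq:reserve}
 \Pr[e\in D_j(0)\setminus D_j(\tau)]\le\gamma x_e.
\end{equation}

The vector $q(\tau)$ is a function of the earlier picks alone. Consequently the
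whole sequence of picks is independent of the initial reserves, and
$\Pr[e\in D_j(\tau)\mid\cG_\tau]\le x_e$. It follows that
\[
 x_e-q_e(\tau)\le\sum_{j\in J(e)}\bigl(x_e-\Pr[e\in D_j(\tau)\mid\cG_\tau]\bigr),
\]
so $\Ex q_e(\tau)\ge(1-p\gamma)x_e$ by \eqref{eq:reserve}. Summing over the
steps proves Proposition~\ref{prop:round}(i) for $I:=I_R$.

\subsection{Synchronized Samples}

The representation $\mu'$ will come from a second random set for each index,
the \emph{sample} $B_j(\tau)$. It is the disjoint union of a set
$A_j(\tau)\subseteq A_j(0)$ of \emph{old} elements and a set
$C_j(\tau)\subseteq D_j(0)$ of \emph{new} elements. Initially
$C_j(0)=\varnothing$, and $A_j(0)\sim\mu_j$ is independent of all picks and
reserves.

Let $\cF_\tau$ be the $\sigma$-field of the picks and reserves up to time
$\tau$. In step $\tau+1$, each sample is updated with fresh randomness, in a
way that depends only on $\cF_\tau$, its own state, and $g_{\tau+1}$. Samples
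have no influence on picks or reserves. Hence, given $\cF_\tau$, the samples up
to time $\tau$ are independent of all later picks and reserves. An element may
be removed and inserted again in the same step, and we count this as both a
removal and an insertion.

\begin{lemma}\label{lem:sync}
The updates can be chosen so that $B_j(\tau)$ is always independent in
$M_j/I_\tau$ and the following hold.
\begin{enumerate}
\item[(a)] The number $y_e(\tau):=\Pr[e\in A_j(\tau)\mid\cF_\tau]$ is the same
for all $j\in J(e)$. Moreover, $y_e(\tau+1)\le y_e(\tau)$ and
$\Ex[y_e(\tau+1)\mid\cF_\tau]=(1-ph)y_e(\tau)$.
\item[(b)] Given $\cF_\tau$ and the state of the sample, each new element is
removed in step $\tau+1$ with probability at most $ph$.
\item[(c)] Let $b_{j,e}(\tau+1)$ be the probability, given $\cF_{\tau+1}$, that
$e$ is inserted into $C_j$ in step $\tau+1$. Then
\[
 b_{j,e}(\tau+1)\le p\delta,\qquad
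 \Ex[b_{j,e}(\tau+1)\mid\cF_\tau]=\lambda h\,\one[e\in D_j(\tau)].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\tau$, starting from $y(0)=x$. Condition on $\cF_\tau$
throughout, and drop $\tau$ from the notation. Let $\pi(g)$ be the probability
that the next pick is $g$, and consider only picks with $\pi(g)>0$. By
\eqref{eq:h}, $\pi(\bot)\ge7/8$. Since $A_j\subseteq A_j(0)$,
\begin{equation}\label{eq:meet}
 \Pr[A_j\cap E_i\ne\varnothing]\le a(j,i).
\end{equation}

\emph{Forecasts.} What one matroid discards depends on the vacancies that the
others create. We break this circle by starting from a forecast. A
\emph{forecast} $\kappa$ consists of numbers $\kappa^j_e(g)\in[0,1]$, which are
zero unless $e\in E_j$ and $g\in E_j\cup\{\bot\}$, and which satisfy
\begin{align}
 \sum_g\pi(g)\kappa^j_e(g)&\le h&&\text{for all }j,e,\label{eq:K1}\\
 \sum_{e\in E_i\cap E_j}y_e\kappa^j_e(g)&\le a(j,i)&&\text{for all }g\text{ and }i\ne j.\label{eq:K2}
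\end{align}
The number $\kappa^j_e(g)$ predicts the probability that $M_j$ itself expels
the old element $e$ when the pick is $g$. The forecasts form a nonempty compact
convex set $\cK$.

Given $\kappa\in\cK$, define the \emph{loss}
$\ell_e(g):=\min\{1,\sum_j\kappa^j_e(g)\}$ for $g\in E$, and define
$\ell_e(\bot)$ by the equation
\begin{equation}\label{eq:loss}
 \sum_g\pi(g)\ell_e(g)=ph.
\end{equation}
By \eqref{eq:K1}, we have $\sum_j\kappa^j_e(\bot)\le\ell_e(\bot)\le2ph\le1$.
For $e\in E_j$, put
\[
 \nu^j_e(g):=\Bigl(\ell_e(g)-\kappa^j_e(g)
 -\sum_{i:\,\{i,j\}\text{ heavy}}\kappa^i_e(g)\Bigr)^+.
\]
At most $t$ of the subtracted terms belong to matroids containing $e$. Hence
\begin{equation}\label{eq:nu1}
 \sum_g\pi(g)\nu^j_e(g)\ge\lambda h,\qquad
 \nu^j_e(g)+\kappa^j_e(g)\le\ell_e(g).
\end{equation}
The definition of $\ell_e(g)$ also gives
\begin{equation}\label{eq:nu2}
 \nu^j_e(g)\le\sum_{i\in J(g):\,\{i,j\}\text{ light}}\kappa^i_e(g)
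 \qquad(g\in E).
\end{equation}

\emph{Responses to a forecast.} Fix $j$ and a possible state $(A_j,C_j)$. Given
the pick $g$, form a random set $N\subseteq B_j$ by independent choices. An old
element $e$ enters $N$ with probability $\nu^j_e(g)$. A new element enters with
probability $\lambda h/\pi(\bot)$ if $g=\bot$, and never otherwise.

We apply Lemma~\ref{lem:exchange} to the outcomes $(g,N)$, with idle outcome
$(\bot,\varnothing)$. The matroid is $M_j/I_\tau$ with a parallel copy added
for each element of $D_j$. We take $B=B_j$, let $D$ be the set of copies, and
put $G=\{g\}\cap E_j$ and $\beta=\lambda h$. The first hypothesis of the lemma
holds because $q\in P_{\cL/I_\tau}$, and the second by \eqref{eq:nu1}. The idle
outcome has probability at least $\frac78(1-2phn)\ge\frac12\ge\lambda hn$,
which is the third. So some rule satisfies \eqref{eq:rule}.

Choose such a rule for every $j$ and every possible state. These rules
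determine the numbers
\[
 \tilde\kappa^j_e(g):=\Pr[e\in K\mid e\in A_j,\ g],
\]
which we set to zero if $y_e=0$ or $e\notin E_j$. We check that $\tilde\kappa$
is a forecast. It vanishes for $g\in E\setminus E_j$, since then
$K=\varnothing$. Condition \eqref{eq:K1} follows from \eqref{eq:rule}, because
the pick is independent of the state. Finally, $|K|\le1$ gives
\[
 \sum_{e\in E_i\cap E_j}y_e\tilde\kappa^j_e(g)
 =\Pr[K\cap A_j\cap E_i\ne\varnothing\mid g]\le a(j,i)
\]
by \eqref{eq:meet}, which is \eqref{eq:K2}.

\emph{A correct forecast.} Let $\Phi(\kappa)\subseteq\cK$ be the nonempty set
of all $\tilde\kappa$ obtained in this way. The families of rules form a
product of simplices that does not depend on $\kappa$. For fixed $\kappa$, both
the conditions \eqref{eq:rule} and the vector $\tilde\kappa$ are linear in the
rules, so $\Phi(\kappa)$ is convex. Both are also jointly continuous in
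$\kappa$ and the rules, so compactness shows that $\Phi$ has a closed graph.
Kakutani's theorem gives a forecast $\kappa$ and rules with
$\tilde\kappa=\kappa$.

Update each sample with these rules: remove $N\cup K$, and insert as new
elements the originals of the copies in $Z$. The result is independent in
$M_j/I_{\tau+1}$. It contains no element twice, since an element and its copy
are parallel. Given $g$ and the event $e\in A_j$, the old element $e$ has so
far been removed with probability $\nu^j_e(g)+\kappa^j_e(g)\le\ell_e(g)$. Thin
the remaining old elements to make this probability exactly $\ell_e(g)$. Then
\[
 y_e(\tau+1)=(1-\ell_e(g))\,y_e(\tau)
\]
for every $j\in J(e)$, and (a) follows from \eqref{eq:loss}. A new element is
removed with probability at most $\lambda h+h\le ph$, which is (b).

The expectation in (c) is given by \eqref{eq:rule}. It implies that the
insertion probability for the pick $\bot$ is at most
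$\lambda h/\pi(\bot)\le2ph\le p\delta$. For a pick $g\in E$, an insertion
requires $N\ne\varnothing$. By \eqref{eq:nu2},
\[
 \Pr[N\ne\varnothing\mid g]\le
 \sum_{i\in J(g):\,\{i,j\}\text{ light}}
 \Ex\min\Bigl\{1,\sum_{e\in A_j\cap E_i}\kappa^i_e(g)\Bigr\}.
\]
The term indexed by $i$ is at most $a(j,i)$ by \eqref{eq:meet}. It is also at
most $\sum_{e\in E_i\cap E_j}y_e\kappa^i_e(g)\le a(i,j)$ by \eqref{eq:K2}. Each
of the at most $p$ terms is therefore at most $\delta$, which proves (c).
\end{proof}

\subsection{Concentration of the New Mass}

Fix $j$ and $e\in E_j$. Put $\xi:=\one[e\in D_j(0)]$ and
$z_{j,e}(\tau):=\Pr[e\in C_j(\tau)\mid\cF_\tau]$. We show that $z_{j,e}(R)$
seldom falls much below $\lambda\gamma\xi$. Write
\[
 z_{j,e}(\tau+1)=z_{j,e}(\tau)+b_{j,e}(\tau+1)-d(\tau+1),
\]
where $d(\tau+1)\ge0$ is the probability, given $\cF_{\tau+1}$, that $e$ is
removed from $C_j$ in step $\tau+1$. Lemma~\ref{lem:sync}(c) gives
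$\Ex z_{j,e}(\tau)\le\lambda\gamma x_e$. Lemma~\ref{lem:sync}(b) then gives
$\Ex\sum_\tau d(\tau+1)\le p\lambda\gamma^2x_e$. The sum
\[
 W:=\sum_{\tau=0}^{R-1}\bigl(b_{j,e}(\tau+1)-\lambda h\,\one[e\in D_j(\tau)]\bigr)
\]
consists of martingale differences. By Lemma~\ref{lem:sync}(c),
\[
 \Ex[W^2\mid\cF_0]\le\sum_{\tau=0}^{R-1}\Ex[b_{j,e}(\tau+1)^2\mid\cF_0]
 \le p\delta\cdot\lambda\gamma\,\xi\le p^2\gamma^4\xi.
\]
As $\xi\in\{0,1\}$, it follows that $\Ex|W|\le p\gamma^2x_e$. Now
\[
 \lambda\gamma\xi-z_{j,e}(R)
 =\lambda h\sum_{\tau=0}^{R-1}\one[e\in D_j(0)\setminus D_j(\tau)]
 -W+\sum_{\tau=0}^{R-1}d(\tau+1).
\]
Combining these estimates with \eqref{eq:reserve} gives
\begin{equation}\label{eq:deficit}
 \Ex\bigl(\lambda\gamma\xi-z_{j,e}(R)\bigr)^+
 \le(\lambda+p+p\lambda)\gamma^2x_e\le2p^2\gamma^2x_e.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
Part (i) was proved above. Let $\bar y_e$ and $\bar z_{j,e}$ be the conditional
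expectations of $y_e(R)$ and $z_{j,e}(R)$ given $\cG_R$, and set
\[
 x'_e:=\bar y_e+\min\Bigl\{\lambda\gamma x_e,\ \min_{j\in J(e)}\bar z_{j,e}\Bigr\}.
\]
Given $\cG_R$, the set $B_j(R)$ is independent in $M_j/I$ and has marginals
$\bar y_e+\bar z_{j,e}\ge x'_e$. Thinning its conditional law gives a
distribution $\mu'_j$ with marginals $x'|_{E_j}$. Thus $\mu'$ represents
$x'\in P_{\cL/I}$.

We have $B_j(R)\subseteq A_j(0)\cup D_j(0)$, and each of these two sets has law
$\mu_j$ given $\cG_R$. Hence $a_{\mu'}(j,i)\le2a(j,i)$. Together with
$\bar y_e\le x_e$, this proves (iii).

For (ii), note that $\Ex[\xi\mid\cG_R]=x_e$. Jensen's inequality and
\eqref{eq:deficit} give
$\Ex(\lambda\gamma x_e-\bar z_{j,e})^+\le2p^2\gamma^2x_e$. Also
$\Ex\bar y_e=(1-ph)^Rx_e\ge(1-p\gamma)x_e$. Therefore
\[
 \Ex x'_e\ge\Ex\bar y_e+\lambda\gamma x_e
 -\sum_{j\in J(e)}\Ex(\lambda\gamma x_e-\bar z_{j,e})^+
 \ge(1-t\gamma-2p^3\gamma^2)x_e.\qedhere
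\]
\end{proof}

\subsection{Iterating the Rounds}

\begin{proof}[Proof of Theorems~\ref{thm:mass} and~\ref{thm:main}]
Set
\[
 \gamma:=\frac{\eps}{4p^3},\qquad
 T:=\Bigl\lceil\frac{\ln(4/\eps)}{\gamma}\Bigr\rceil,\qquad
 \delta(p,\eps):=2^{-T}\gamma^3.
\]
For Theorem~\ref{thm:mass}, take $t=1$ and any representation of $x$. Apply
Proposition~\ref{prop:round} $T$ times, each time to the contracted matchoid
and the representation returned by the preceding round.

We check its hypothesis after $k<T$ rounds, using (iii). In
Theorem~\ref{thm:main}, a pair whose codegree was initially at most
$\delta(p,\eps)$ now has codegree at most $2^k\delta(p,\eps)\le\gamma^3$. In
Theorem~\ref{thm:mass}, the current vector is at most
$(1+(p-1)\gamma)^kx\le(4/\eps)^{p-1}x$. So every codegree is at most
$p^{-9}(\eps/4)^3=\gamma^3$.

The selected sets are disjoint, and their union $I^*$ is feasible. Put
$\rho:=t\gamma+2p^3\gamma^2$, so that $\gamma\le\rho<1$. By (i) and (ii),
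\[
 \Pr[e\in I^*]\ge\gamma(1-p\gamma)\sum_{k=0}^{T-1}(1-\rho)^kx_e
 \ge\frac{(1-p\gamma)(1-\exp(-\gamma T))}{t+2p^3\gamma}\,x_e
 \ge\frac{(1-\eps/4)^2}{t+\eps/2}\,x_e.
\]
The last expression is at least $(1-\eps)x_e/t$.
\end{proof}

\section{From Fractional to Integral Colorings}\label{sec:color}

Theorem~\ref{thm:main} first gives a coloring of almost all elements, with no
dependence on $n$.

\begin{lemma}\label{lem:partial}
Let $\cL$ be a $p$-matchoid, let $0<\eta<1$, and let
$D\ge1/\delta$, where $\delta:=\delta(p+1,\eta)$. Suppose that each $E_j$ is
partitioned into $D$ independent classes, and that each $E_i\cap E_j$ with
$i\ne j$ meets at most $\delta D$ classes in one of the two partitions. For any
lists of size $D$, there is a random partial list coloring that leaves each
element uncolored with probability at most $\eta$.
\end{lemma}

\begin{proof}
Form a $(p+1)$-matchoid on the pairs $(e,c)$ with $c$ in the list of $e$. For
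each $j$ and $c$, take a copy of $M_j$ restricted to the elements whose lists
contain $c$. For each $e$, take the rank-one uniform matroid on the pairs
$(e,c)$. The feasible sets are the partial list colorings.

Let $x\equiv1/D$. Represent it by a uniformly random class in each copy of
$M_j$, and by a uniformly random pair in each rank-one matroid. Two copies with
the same color have codegree at most $\delta$. A copy and a rank-one matroid
have codegree at most $1/D$. All other pairs of local ground sets are disjoint.
Theorem~\ref{thm:main} selects each pair with probability at least
$(1-\eta)/D$, and the $D$ pairs of one element are mutually exclusive.
\end{proof}

The uncolored elements might still fill a dense part of some matroid. To
prevent this, we split the ground set into batches and color the batches
independently. Call $X\subseteq E$ \emph{locally $D$-colorable} if each
$X\cap E_j$ is a union of $D$ independent sets of $M_j$.

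Fix $0<\eta\le1/20$. Let $m:=\lceil c_0\ln n\rceil$, where $c_0=c_0(p,\eta)$ is
so large that, for all $n\ge2$,
\begin{equation}\label{eq:m}
 m\ge1/\eta\qquad\text{and}\qquad 2pn^2m\exp(-\eta^2m/3)<1.
\end{equation}
For an integer $D\ge m^2/\eta$, put
$D':=\lceil D/m^2\rceil\,\lceil(1+\eta)m\rceil$. Then $D'\ge m$ and
$mD'\le(1+\eta)(1+2\eta)D\le(1+4\eta)D$. The next proof uses a union bound over
flats, as in Karger's work on matroid sampling \cite{karger}.

\begin{lemma}\label{lem:split}
Suppose that each $X\cap E_j$ is partitioned into $D\ge m^2/\eta$ independent
classes. Then $X$ has a partition into batches $X_1,\dots,X_m$ such that each
$X_b\cap E_j$ is partitioned into $D'$ independent classes. Moreover, a set
that meets at most $k$ of the original classes of $j$ meets at most a fraction
$km^2/D$ of the classes of $X_b\cap E_j$.
\end{lemma}

\begin{proof}
Group the classes of each $j$ into $\lceil D/m^2\rceil$ bundles of at most
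$m^2$ classes each. Send every element to a uniformly random batch. Consider
the restriction of $M_j$ to one bundle. It has no loops, it has at most $n^s$
flats of rank $s$, and each such flat has at most $m^2s$ elements. By the
Chernoff bound, a given batch receives more than $(1+\eta)ms$ elements of a
given such flat with probability at most $\exp(-\eta^2ms/3)$. There are at most
$pn$ nonempty bundles in total, so \eqref{eq:m} shows that with positive
probability this never happens.

By Edmonds' covering theorem, the intersection of a bundle with a batch then
splits into $\lceil(1+\eta)m\rceil$ independent sets. These are the new
classes. A set that meets at most $k$ original classes meets at most $k$
bundles, which gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:leftover}
Let $X_1,\dots,X_m$ be disjoint and locally $D'$-colorable. Let
$U_b\subseteq X_b$ be independent random sets such that
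$\Pr[e\in U_b]\le\eta$ for all $b$ and $e$. With positive probability,
$U:=\bigcup_bU_b$ is locally $\lceil3\eta m\rceil D'$-colorable.
\end{lemma}

\begin{proof}
Let $f_j(S)$ be $|S\cap E_j|$ minus the rank of $S\cap E_j$ in the
$\lceil3\eta m\rceil D'$-fold union of $M_j$. The function $f:=\sum_jf_j$ is
nonnegative, integer-valued, nondecreasing and supermodular, and it is at most
$pn$. We need an outcome with $f(U)=0$.

For a fixed set $Y$ disjoint from $X_b$, Lemma~\ref{lem:sample}(b) gives
\[
 \Ex f(Y\cup U_b)\le(1-\eta)f(Y)+\eta f(Y\cup X_b).
\]
So $\Ex f(U)$ does not decrease if we replace the sets $U_b$, one at a time, by
independent sets-valued variables equal to $X_b$ with probability $\eta$ and
empty otherwise. After all the replacements, $f$ vanishes unless more than
$3\eta m$ batches are present. By the Chernoff bound and \eqref{eq:m},
$\Ex f(U)\le pn\exp(-\eta m)<1$.
\end{proof}

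\begin{proof}[Proof of Theorem~\ref{thm:color}]
Every singleton is feasible, so we may assume $\Delta<n$. Put
$L:=\lceil\ln(1/\eta)\rceil$, and choose $\eta\le1/20$ so small that
\begin{equation}\label{eq:eta}
 1+5\eta+14pL\eta\le(1-\eta)(1+\eps).
\end{equation}
We take $C$ large in terms of $p$ and $\eta$.

Let $D_0:=\Delta$. While $D_s\ge m^2/\eta$, define
$D_{s+1}:=\lceil3\eta m\rceil D_s'\le5\eta D_s$. Let $s^*$ be the first index
with $D_{s^*}<m^2/\eta$. We color in stages, so that before stage $s$ the
uncolored set is locally $D_s$-colorable. Each batch of each stage uses its own
palette, and the palettes are disjoint. We say that a palette has \emph{demand}
$q$ if we need every list to contain at least $q$ of its colors.

In a stage $s<s^*$, split the uncolored set by Lemma~\ref{lem:split}. It
suffices to color each batch randomly, so that each element is missed with
probability at most $\eta$. Lemma~\ref{lem:leftover} then gives an outcome
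whose uncolored set is locally $D_{s+1}$-colorable.

In stage $0$, we use Lemma~\ref{lem:partial} with demand $D_0'$ per batch. Its
hypotheses hold for large $C$, because $D_0'\ge\Delta/m$ and the fraction in
Lemma~\ref{lem:split} is at most $m^2/(C\ln^2n)$.

The later stages need no codegree condition. If $X$ is locally $D$-colorable,
then $\one_X/D\in P_\cL$, and $P_\cL\subseteq pQ_\cL$ by \cite{cz}. So some
random feasible set contains each element of $X$ with probability at least
$1/(pD)$. Draw such a set independently for every color of the palette. Give
each element any color from its list whose set contains it. With demand $q$, an
element is missed with probability at most $\exp(-q/(pD))$.

For $0<s<s^*$, demand $pLD_s'$ per batch makes this probability at most $\eta$.
In stage $s^*$, we do not split and use one palette of demand
$\lceil pm^2\ln n/\eta\rceil$. This is at most $\eta\Delta$ for large $C$. Each
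element is then missed with probability less than $1/n$, so some outcome
completes the coloring.

It remains to choose the palettes. The demands do not depend on the random
choices, and each is at least $m$. Since $\sum_{s\ge1}D_s\le7\eta\Delta$, their
sum $\Sigma$ satisfies
\[
 \Sigma\le(1+4\eta)\Delta+2pL\cdot7\eta\Delta+\eta\Delta
 \le(1-\eta)(1+\eps)\Delta
\]
by \eqref{eq:eta}. Before coloring, assign every color independently to one
palette, choosing a palette of demand $q$ with probability $q/\Sigma$. A list
has on average at least $q/(1-\eta)$ colors in that palette. It has fewer than
$q$ with probability at most $\exp(-\eta^2m/2)$. There are $n$ lists and at
most $\Sigma<2n$ palettes, so by \eqref{eq:m} some assignment meets all the
demands.
\end{proof}

\section{Arrays of Bases and Lower Bounds}\label{sec:examples}

Let $B_1,\dots,B_k$ be disjoint bases of a rank-$k$ matroid $M$ on their union.
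Take $M$ and the rank-one uniform matroids on the $B_i$ as local matroids, and
partition the ground set of $M$ into the $B_i$. Each intersection of two local
ground sets meets at most one class of this partition. For large $k$,
Theorem~\ref{thm:color} therefore colors the elements from any lists of size
$(1+\eps)k$, with every color class independent and meeting each $B_i$ at most
once. Equal lists give the covering theorem of Montgomery and Sauermann
\cite{ms}. The same notion of codegree handles constraints indexed by any
hypergraph with small codegrees.

\begin{corollary}\label{cor:arrays}
Let $0<\eps<1$, $\delta:=\delta(p+1,\eps)$ and $D\ge1/\delta$. Let $H$ be a
hypergraph with edges of size at most $p$ and degrees at most $D$, in which any
two vertices lie in at most $\delta D$ common edges. Suppose that each vertex
$v$ carries a matroid $N_v$, and that each edge $f$ carries a set $L_f$ of $D$
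elements that is independent in $N_v$ for every $v\in f$. Then, for any
nonnegative edge weights, one can choose representatives $c_f\in L_f$ for edges
carrying at least a $(1-\eps)$-fraction of the weight, so that the
representatives at each vertex $v$ are distinct and independent in $N_v$.
\end{corollary}

\begin{proof}
Use the pairs $(f,c)$ with $c\in L_f$ as elements. At a vertex $v$, take the
matroid on the pairs with $v\in f$ in which $(f,c)$ is a parallel copy of
$c\in N_v$. For each edge $f$, take the rank-one uniform matroid on
$\{f\}\times L_f$. Let $x\equiv1/D$. At $v$, represent $x$ by choosing
$\{f\}\times L_f$ with probability $1/D$ for each $f\ni v$, and the empty set
otherwise. This random set meets the ground set of another vertex with
probability at most $\delta$, and that of an edge with probability at most
$1/D$. The ground sets of different edges are disjoint. Apply
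Theorem~\ref{thm:main} with $t=1$.
\end{proof}

For example, fix $d$ and place a basis of a rank-$k$ matroid in each cell of
$[k]^d$. All but $o(k^d)$ cells can be given representatives that are distinct
and independent along every axis-parallel line. The case $d=2$ is the setting
of Kahn's basis conjecture \cite{hr,bkps}, which asks for all cells. When the
bases in each column coincide, we recover Pokrovskiy's theorem
\cite{pokrovskiy}.

We turn to lower bounds. A projective plane of order $t-1$ gives a $t$-matchoid
with gap $t-1+1/t$ \cite{fks,cz}. This is also a $p$-matchoid for every
$p\ge t$, and all its representations have $\delta$-frequency at most $t$. So
the factor in Theorem~\ref{thm:main} is within an additive $1-1/t+o(1)$ of
optimal for these $t$. It is asymptotically optimal for $t=1$.

A codegree bound $a_\mu(i,j)\le\delta$ implies that the restriction of $x$ to
$E_i\cap E_j$ lies in $\delta P(M_i)$. This weaker condition does not mention
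representations, and one might hope that it suffices. It does not, even when it
holds in both matroids.

\begin{proposition}\label{prop:weak}
Suppose that a projective plane of order $p-1$ exists. For every integer
$k\ge1$ and every $\eps>0$, there is a $p$-matchoid with the following
properties. Each $E_i\cap E_j$ with $i\ne j$ is independent in both $M_i$ and
$M_j$. The vector $x\equiv1/(pk)$ lies in $P_\cL$. Every feasible set $I$
satisfies $x(E)\ge(p-1+1/p-\eps)|I|$.
\end{proposition}

\begin{proof}
Let $s:=p^2-p+1$, and let $q>s$ be prime. On the point set
$[s]\times\mathbb Z_q$, take the $q^2$ blocks $\{(a,b+ac):a\in[s]\}$ with
$b,c\in\mathbb Z_q$. Two points lie in at most one common block. Put a copy of
the plane on each block. The elements are $k$ copies of every line of every
such plane.

For a point $j$, let $E_j$ consist of the elements through $j$. It is divided
into parts of size $pk$, one for each block containing $j$. A set is
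independent in $M_j$ if deleting at most $k-1$ of its elements leaves at most
one in each part. This is the union of a partition matroid and a uniform
matroid, so it is a matroid. The set $E_i\cap E_j$ is empty or consists of the
$k$ copies of one line, so it is independent in both matroids.

Every part has $x$-mass $1$. Hence $x\in P_\cL$, and $x(E)=q^2s/p$. Given a
feasible set, delete at most $k-1$ elements for each of the $sq$ points, so
that the remaining lines of each plane are pairwise disjoint. At most one
element per block is left. Thus $|I|\le q^2+sq(k-1)$, and the ratio of $x(E)$
to this bound tends to $s/p=p-1+1/p$ as $q\to\infty$.
\end{proof}

For $t\ge2$, our proof treats the losses caused by heavy pairs as the greedy
algorithm would. This is why it gives $t$, and why at $t=p$ it is weaker than
the theorem of Cong and Zhao. We do not know whether $t-1+1/t+o(1)$ holds for
all $t$, or whether the logarithms in Theorem~\ref{thm:color} can be removed.

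\end{document}
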